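\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\scal}[2]{\left\langle{#1}\mid{#2}\right\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ee}{\mathrm e}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\prox}{\operatorname{prox}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Projected overrelaxation converges globally\\
at the Young--Kahan rate}
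\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study successive overrelaxation with projections or proximal steps
for minimizing a quadratic function plus a separable convex function.
For the linear systems treated by Young and by Kahan, overrelaxation
replaces the condition number by its square root. Under constraints,
this gain has been established only after the active set has settled.
We prove that it holds from the first sweep on, for every convex term
and in every dimension, and we find the optimal parameter and the exact
optimal worst-case rate. The proof uses a renorming taken from
primal-dual splitting. We also obtain an $O(1/n^2)$ bound for singular
problems, and global acceleration of the proximal heavy ball method
when the smooth term is quadratic.
\end{abstract}

{\bf Keywords}: coordinate descent, heavy ball method, linear
complementarity, numerical radius, obstacle problem, renorming,
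successive overrelaxation

{\bf Mathematics Subject Classifications (2020)}
65K15, 65F10, 90C25, 90C33

\section{Introduction}

Successive overrelaxation (SOR) with projections is a standard solver
in lubrication \cite{Cryer}, obstacle problems and plasticity
\cite{Glow}, linear complementarity \cite{CPS,Mang}, option pricing
\cite{WDH}, and classification \cite{MM}. Its use is motivated by the
linear theory. Suppose that the Jacobi matrix of a symmetric positive
definite system has spectral radius $\rho\in\left]0,1\right[$, and set
\begin{equation}\label{young}
\kappa=\frac{1+\rho}{1-\rho},\qquad
\omega_*=\frac{2}{1+\sqrt{1-\rho^2}},\qquad
q_*=\sqrt{\omega_*-1}=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\end{equation}
Young \cite{Young} showed that the SOR matrix with parameter $\omega_*$
has spectral radius $q_*^2$ if the system is consistently ordered.
Kahan \cite{Kahan} showed that the spectral radius is at most $q_*$, in
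any ordering, for a Stieltjes matrix, i.e., when the off-diagonal
entries are nonpositive; see \cite[Chapter~4]{Varga}. The number of
sweeps per digit thus drops from order $\kappa$ to order
$\sqrt\kappa$. Both theorems concern eigenvalues, and neither applies
once a projection is inserted. We ask whether the gain survives
globally, a question left unanswered by Cryer's analysis of 1971
\cite{Cryer}. We treat it in the following setting, in which $w$ stands
for the numerical radius (see \eqref{numrad}).

\begin{problem}\label{prob}
Let $m\geq2$, let $\HH$ be the direct sum of real Hilbert spaces
$(\HH_i)_{1\leq i\leq m}$, and let $b\in\HH$. For every
$i\in\{1,\ldots,m\}$, let $f_i\colon\HH_i\to\left]-\infty,+\infty\right]$
be proper, lower semicontinuous, and convex and, for every $j<i$, let
$L_{ij}\colon\HH_j\to\HH_i$ be linear and bounded. Set
\begin{equation}
L\colon\HH\to\HH\colon x\mapsto
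\Big(\sum_{j<i}L_{ij}x_j\Big)_{1\leq i\leq m}
\quad\text{and}\quad A=\Id-L-L^*,
\end{equation}
and let $\rho\in\left]0,1\right]$ satisfy $2w(L)\leq\rho$. The task is to
\begin{equation}\label{primal}
\underset{x\in\HH}{\text{minimize}}\;\;
F(x)=\frac12\scal{x}{Ax}-\scal{x}{b}+\sum_{i=1}^mf_i(x_i).
\end{equation}
We assume that a solution $\overline x$ exists. If $\rho<1$, existence
and uniqueness are automatic, and we use the notation \eqref{young}.
\end{problem}

Strongly positive diagonal blocks can be absorbed in the scalar
products of the spaces $\HH_i$, which is why they are taken to be
identities. Two instances will be of particular interest.

\begin{example}\label{ex1}
Let $M\in\RR^{m\times m}$ be symmetric positive definite, let
$c\in\RR^m$, and let $C_1,\ldots,C_m$ be nonempty closed intervals.
Give $\HH_i=\RR$ the scalar product $(\xi,\eta)\mapsto M_{ii}\xi\eta$,
set $L_{ij}=-M_{ij}/M_{ii}$ and $b_i=c_i/M_{ii}$, and let $f_i$ be the
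indicator function of $C_i$. Then \eqref{primal} becomes
\begin{equation}\label{qp}
\underset{x\in C_1\times\cdots\times C_m}{\text{minimize}}\;\;
\tfrac12x^\top Mx-c^\top x,
\end{equation}
and $L+L^*$ is the Jacobi matrix of $M$. In the settings of Young and
Kahan, $2w(L)$ equals its spectral radius and is less than $1$
(Lemma~\ref{classes}).
\end{example}

\begin{example}\label{ex2}
Let $m=2$ and $K=L_{21}$. Then $2w(L)=\|K\|$, so that $2w(L)\leq1$ just
means that the quadratic term is convex. This covers red-black
orderings, with one block for each color.
\end{example}

For \eqref{qp} with nonnegativity constraints, Cryer \cite{Cryer}
proved convergence for all $\omega\in\left]0,2\right[$. Under strict
complementarity, the method eventually coincides with linear SOR on the
free variables, but this does not bound the length of the initial
phase. Luo and Tseng \cite{LT} proved linear convergence without strict
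complementarity, with a factor governed by an error bound constant.
Comparison arguments \cite{Ahn,CPS} give global rates, but they require
$\omega<2/(1+\rho)$ and are best at $\omega=1$. The global bounds for
cyclic block coordinate descent \cite{BT,Li,SH} are no better than
$O(\kappa\ln(1/\varepsilon))$ sweeps for accuracy $\varepsilon$, and
than an $O(1/n)$ error in the singular case. The parameter is therefore
chosen by analogy with linear systems or adapted during the run
\cite{Glow,MS}. To our knowledge, no global bound of order
$\sqrt\kappa$ has been proved, even for the five-point obstacle problem.

We show that $O(\sqrt\kappa\ln(1/\varepsilon))$ sweeps suffice, with an
absolute constant. Moreover, $\omega_*$ is the unique optimal constant
parameter for Problem~\ref{prob}, and $q_*$ is the exact optimal factor.
The tool is the change of metric which V\~u \cite{Vu} used for
primal-dual splitting: the coupling between successively updated blocks
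is placed off the diagonal of a self-adjoint operator, and progress is
measured in the norm of that operator.

Section~\ref{s2} collects the facts we need on the numerical radius.
The global rates and their optimality are established in
Section~\ref{s3}. Section~\ref{s4} gives sharper rates for two blocks,
and Section~\ref{s5} treats obstacle problems and the heavy ball method.

\section{Notation and background}\label{s2}

Our notation follows \cite{BC}. Scalar products and norms are written
$\scal{\cdot}{\cdot}$ and $\|\cdot\|$. For a real Hilbert space $\GG$,
$\Gamma_0(\GG)$ is the set of proper lower semicontinuous convex
functions on $\GG$. For $\varphi\in\Gamma_0(\GG)$, the subdifferential
and the proximity operator are linked by
\begin{equation}\label{prox}
p=\prox_\varphi x\quad\Leftrightarrow\quad x-p\in\partial\varphi(p).
\end{equation}
If $\varphi$ is the indicator function $\iota_C$ of a nonempty closed
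convex set $C$, then $\prox_\varphi$ is the projector $P_C$.

A bounded linear operator $T$ on $\HH$ is identified with its extension
to the complexification $\HH_{\mathbb C}$, and its numerical radius is
\begin{equation}\label{numrad}
w(T)=\sup\big\{|\scal{u}{Tu}|\;\big|\;u\in\HH_{\mathbb C},\ \|u\|=1\big\}.
\end{equation}
Since $\scal{u}{(L+L^*)u}=2\operatorname{Re}\scal{u}{Lu}$, we have
$\|L+L^*\|\leq2w(L)$. Hence, in Problem~\ref{prob},
\begin{equation}\label{spec}
(\forall u\in\HH)\quad
(1-\rho)\|u\|^2\leq\scal{u}{Au}\leq(1+\rho)\|u\|^2.
\end{equation}
We call $A$ consistently ordered if there are integers
$(k_i)_{1\leq i\leq m}$ such that $k_i=k_j+1$ whenever $j<i$ and
$L_{ij}\neq0$. Block tridiagonal operators are of this type.

\begin{lemma}\label{classes}
Suppose that $A$ is consistently ordered, or that every $\HH_i$ is
$\RR$ (with any scalar product) and every $L_{ij}$ is nonnegative. Then
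$2w(L)=\|L+L^*\|=1-\inf_{\|u\|=1}\scal{u}{Au}$.
\end{lemma}
\begin{proof}
Let $u\in\HH_{\mathbb C}$ be a unit vector. There is a unit vector $v$
with $\operatorname{Re}\scal{v}{Lv}\geq|\scal{u}{Lu}|$: take
$v_j=\ee^{\mathrm ik_jt}u_j$ with a suitable $t\in\RR$ in the first
case, and $v_j=|u_j|$ in the second. Therefore
$2w(L)\leq\sup_{\|v\|=1}\scal{v}{(L+L^*)v}\leq\|L+L^*\|\leq2w(L)$.
\end{proof}

Ando's theorem \cite[Theorem~1]{Ando} states that a bounded operator
$T$ on a complex Hilbert space satisfies $w(T)\leq1$ if and only if
$T=(\Id+Y)^{1/2}X(\Id-Y)^{1/2}$, where $\|X\|\leq1$, $Y=Y^*$, and
$\|Y\|\leq1$. It provides the operator from which our metric is built.

\begin{lemma}\label{ando}
In Problem~\ref{prob}, there is a self-adjoint operator $Z$ on $\HH$
with $\|Z\|\leq1$ such that, for all $u$ and $v$ in $\HH$,
\begin{gather}
4\scal{u}{Lv}\leq\rho\big(\|u\|^2+\|v\|^2+\scal{u}{Zu}-\scal{v}{Zv}\big),
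\label{Z1}\\
\sqrt{1-\rho^2}\,|\scal{u}{Zu}|\leq\scal{u}{Au},\label{Z2}\\
\scal{u}{Zu}^2\leq2\|u\|^2\scal{u}{Au}.\label{Z3}
\end{gather}
\end{lemma}
\begin{proof}
Apply Ando's theorem to $T=2L/\rho$, and let $Z$ be the self-adjoint
operator on $\HH$ which represents the real quadratic form
$u\mapsto\scal{u}{Yu}$. Then $\|Z\|\leq1$ and
\[
2\scal{u}{Lv}\leq\rho\sqrt{\|u\|^2+\scal{u}{Zu}}\,
\sqrt{\|v\|^2-\scal{v}{Zv}},
\]
which implies \eqref{Z1}. Now let $u=v$ be a unit vector and set
$\zeta=\scal{u}{Zu}$. We get $\scal{u}{Au}\geq1-\rho\sqrt{1-\zeta^2}$.
By the Cauchy--Schwarz inequality in $\RR^2$, the right-hand side is at
least $\sqrt{1-\rho^2}\,|\zeta|$. It is also at least
$1-\sqrt{1-\zeta^2}\geq\zeta^2/2$. Thus \eqref{Z2} and \eqref{Z3} follow
by homogeneity.
\end{proof}

\section{Algorithm and convergence}\label{s3}

The iteration below is the classical projected SOR method when the
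functions $f_i$ are indicators.

\begin{theorem}\label{main}
In Problem~\ref{prob}, let $x_0\in\dom F$, let $(\omega_n)_{n\in\NN}$
lie in $\left]0,2\right[$, and define $x_n=(x_{1,n},\ldots,x_{m,n})$ by
\begin{equation}\label{algo}
(\forall n\in\NN)\quad
\left\lfloor
\begin{array}{l}
\operatorname{for}\ i=1,\ldots,m\\
\left\lfloor
\begin{array}{l}
y_{i,n}=b_i+\sum_{j<i}L_{ij}x_{j,n+1}+\sum_{j>i}L_{ji}^*x_{j,n}\\[1mm]
x_{i,n+1}=\prox_{\omega_nf_i}\big(x_{i,n}+\omega_n(y_{i,n}-x_{i,n})\big).
\end{array}
\right.
\end{array}
\right.
\end{equation}
Set $\Delta_n=F(x_n)-F(\overline x)$. Then $(\Delta_n)_{n\in\NN}$ is
nonincreasing and it obeys the following estimates.
\begin{enumerate}
\item\label{m1}
Suppose that $\rho<1$ and $\omega_n\equiv\omega$, and set
\begin{equation}\label{q}
q=q(\omega)=
\begin{cases}
\dfrac{2-2\omega+\omega\rho}{2-\omega\rho}&\text{if }\omega\leq\omega_*,\\[3mm]
\sqrt{\omega-1}&\text{if }\omega\geq\omega_*.
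\end{cases}
\end{equation}
Then $q_*\leq q<1$, with $q=q_*$ if and only if $\omega=\omega_*$, and
\begin{equation}\label{rate}
(\forall n\in\NN)\quad
\frac{1-\rho}{2}\|x_n-\overline x\|^2\leq\Delta_n\leq
\min\big\{3q^n,\ \ee\,(1+4n|\ln q|)\,q^{2n}\big\}\,\Delta_0.
\end{equation}
\item\label{m2}
Suppose that $\omega_n=(2n+1)/(n+2)$ for every $n\in\NN$ and that
$R=\sup\{\|x-\overline x\|\mid F(x)\leq F(x_0)\}$ is finite. Then
$\Delta_n\leq8R^2/n^2$ for every $n\geq2$. Here $\rho=1$ is allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\overline u=b-A\overline x$. By optimality,
$\overline u_i\in\partial f_i(\overline x_i)$, so that
\begin{equation}\label{g}
g_i\colon y\mapsto f_i(y)-f_i(\overline x_i)
-\scal{y-\overline x_i}{\overline u_i}
\end{equation}
is convex, nonnegative, and zero at $\overline x_i$. Set
$g\colon x\mapsto\sum_{i=1}^mg_i(x_i)$, $z_n=x_n-\overline x$, and
$\delta_n=2/\omega_n-1>0$. Then
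\begin{equation}\label{energy}
2\Delta_n=\scal{z_n}{Az_n}+2g(x_n).
\end{equation}
By \eqref{prox} and \eqref{algo}, the $i$th component of
$\omega_n^{-1}(x_n-x_{n+1})+b+Lx_{n+1}+L^*x_n-x_n$ lies in
$\partial f_i(x_{i,n+1})$. Subtracting $\overline u$, we obtain
\begin{equation}\label{incl}
p_n=Lz_{n+1}+L^*z_n-\frac{1+\delta_n}{2}z_{n+1}-\frac{1-\delta_n}{2}z_n
\in\partial g(x_{n+1}).
\end{equation}
Let $\theta\in[0,1]$. Test this subgradient at $x_n$ and at
$\overline x$, and add the two inequalities with weights $\theta$ and
$1-\theta$. This gives
\begin{equation}\label{mult}
g(x_{n+1})-\theta g(x_n)\leq\scal{z_{n+1}-\theta z_n}{p_n}.
\end{equation}
We expand the right-hand side and use \eqref{energy} together with
$2\scal{u}{Lu}=\|u\|^2-\scal{u}{Au}$. The outcome is
\begin{multline}\label{basic}
2\Delta_{n+1}-2\theta\Delta_n\leq
-\delta_n\big(\|z_{n+1}\|^2+\theta\|z_n\|^2\big)\\
+c_n(\theta)\scal{z_n}{z_{n+1}}+2(1-\theta)\scal{z_n}{Lz_{n+1}},
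\end{multline}
where
\begin{equation}\label{c}
c_n(\theta)=\delta_n(1+\theta)-(1-\theta)
=\frac{2(\theta+1-\omega_n)}{\omega_n}.
\end{equation}
For $\theta=1$, \eqref{basic} reads
$2\Delta_{n+1}\leq2\Delta_n-\delta_n\|z_{n+1}-z_n\|^2$. Hence
$(\Delta_n)_{n\in\NN}$ is nonincreasing.

\ref{m1}: We have $\omega_*=1+q_*^2$ and $\omega_*\rho=2q_*$, so both
expressions in \eqref{q} equal $q_*$ at $\omega_*$. The first one is
$1-2\omega(1-\rho)/(2-\omega\rho)$, which decreases strictly on
$\left]0,2\right[$, and the second one increases strictly. This proves
the assertions on $q$. Writing $\delta=2/\omega-1$, it also shows that
\begin{equation}\label{adm}
q^2\geq\omega-1\quad\text{and}\quad
q\geq\frac{2-2\omega+\omega\rho}{2-\omega\rho}
=\frac{\delta-(1-\rho)}{\delta+(1-\rho)}.
\end{equation}

We now introduce the metric. Fix $t\in\left[0,1\right[$, take $Z$ from
Lemma~\ref{ando}, and set
\begin{equation}\label{V}
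s=q^t,\qquad\alpha=\frac{\rho(1-s^2)}{2s},\qquad V=A+\alpha Z.
\end{equation}
Since $\sinh$ is convex and increasing on $\left[0,+\infty\right[$,
\[
0\leq\alpha=\rho\sinh(t|\ln q|)\leq t\rho\sinh|\ln q_*|
=t\,\frac{1-q_*^2}{1+q_*^2}=t\sqrt{1-\rho^2}.
\]
Therefore, by \eqref{Z2},
\begin{equation}\label{equiv}
(\forall u\in\HH)\quad
(1-t)\scal{u}{Au}\leq\scal{u}{Vu}\leq(1+t)\scal{u}{Au},
\end{equation}
and $\|u\|_V=\sqrt{\scal{u}{Vu}}$ is an equivalent norm on $\HH$. Set
\[
\zeta_n=\scal{z_n}{Zz_n},\qquad
\Phi_n=\|z_n\|_V^2+2g(x_n)=2\Delta_n+\alpha\zeta_n,\qquad
N_n=\|z_{n+1}\|^2+s^2\|z_n\|^2.
\]
We have $\scal{z_n}{z_{n+1}}\leq N_n/(2s)$, while \eqref{Z1} with
$(u,v)=(sz_n,z_{n+1})$ yields
\[
2(1-s^2)\scal{z_n}{Lz_{n+1}}\leq
\alpha\big(N_n+s^2\zeta_n-\zeta_{n+1}\big).
\]
Since $s\geq q$, \eqref{c} and \eqref{adm} give $c_n(s^2)\geq0$. We can
thus insert both bounds in \eqref{basic} with $\theta=s^2$ to get
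\begin{align}
\Phi_{n+1}-s^2\Phi_n
&\leq\Big(-\delta+\frac{c_n(s^2)}{2s}+\alpha\Big)N_n\notag\\
&=\frac{1-s}{2s}\big(\delta(1-s)-(1-\rho)(1+s)\big)N_n\leq0,
\end{align}
where the last step uses $s\geq q$ and the second part of \eqref{adm}.
Hence $\Phi_n\leq s^{2n}\Phi_0$ and, by \eqref{energy} and \eqref{equiv},
\begin{equation}\label{family}
(\forall t\in\left[0,1\right[)(\forall n\in\NN)\quad
\Delta_n\leq\frac{1+t}{1-t}\,q^{2tn}\Delta_0.
\end{equation}
The choice $t=1/2$ gives the first upper bound in \eqref{rate}. For the
second, set $\xi=2n|\ln q|$ and $t=\xi/(1+\xi)$, so that
$(1+t)/(1-t)=1+2\xi$ and $q^{2tn}=\ee^{t-\xi}\leq\ee\,q^{2n}$. The lower
bound follows from \eqref{spec} and \eqref{energy}.

\ref{m2}: Since $2w(L)\leq1$, we may take $Z$ from Lemma~\ref{ando} with
$\rho=1$. Define $\zeta_n$ as above and, for $n\geq1$, set
\[
\gamma_n=\frac{(n-1)n(n+1)}{3},\qquad
\Phi_n=2\gamma_n\Delta_n+\frac{n^2}{2}\zeta_n,\qquad
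a_n=\frac{n(n+2)}{2(2n+1)}.
\]
Choose $\theta=\omega_n-1=\gamma_n/\gamma_{n+1}$. Then $c_n(\theta)=0$,
$\gamma_{n+1}(1-\theta)=n(n+1)$, and $\delta_n=3/(2n+1)$. Multiply
\eqref{basic} by $\gamma_{n+1}$ and apply \eqref{Z1} with
$(u,v)=(nz_n,(n+1)z_{n+1})$. We obtain
\begin{align*}
\Phi_{n+1}-\Phi_n
&\leq\Big(\frac{n^2}{2}-\delta_n\gamma_n\Big)\|z_n\|^2
+\Big(\frac{(n+1)^2}{2}-\delta_n\gamma_{n+1}\Big)\|z_{n+1}\|^2\\
&=a_n\|z_n\|^2-\big(a_n-\tfrac12\big)\|z_{n+1}\|^2.
\end{align*}
The sequence $(a_n)_{n\geq1}$ increases and $1/2\leq a_n\leq n/2$.
Since $(\Delta_n)_{n\in\NN}$ is nonincreasing, $\|z_n\|\leq R$, and in
particular $\Phi_1=\zeta_1/2\leq R^2/2$. Summation gives, for $n\geq2$,
\[
\Phi_n\leq\Big(\frac12+a_1+\sum_{k=2}^{n-1}
\big(a_k-a_{k-1}+\tfrac12\big)\Big)R^2
=\Big(a_{n-1}+\frac{n-1}{2}\Big)R^2\leq nR^2.
\]
On the other hand, $\gamma_n\geq n^3/4$ for $n\geq2$, and \eqref{Z3}
yields $|\zeta_n|\leq2R\sqrt{\Delta_n}$. Hence
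\[
\Phi_n\geq\frac{n^3}{2}\Delta_n-n^2R\sqrt{\Delta_n}
\geq\frac{n^3}{4}\Delta_n-nR^2.
\]
Comparing the two estimates completes the proof.
\end{proof}

Next, we show that the factor $q_*$ cannot be improved.

\begin{proposition}\label{opt}
Fix $\rho\in\left]0,1\right[$. For $\omega\in\left]0,2\right[$, set
\begin{equation}
\Theta(\omega)=\limsup_{n\to+\infty}\;
\sup\,(\Delta_n/\Delta_0)^{1/(2n)},
\end{equation}
where $\omega_n\equiv\omega$ and the supremum is over all instances of
Problem~\ref{prob} with this $\rho$ and all $x_0$ with
$0<\Delta_0<+\infty$. Then $\Theta(\omega)=q(\omega)$ if
$\omega\leq\omega_*$, and $\Theta(\omega)>q_*$ if $\omega>\omega_*$.
Thus $\Theta$ has minimum $q_*$, attained only at $\omega_*$.
\end{proposition}
\begin{proof}
By \eqref{rate}, $\Theta(\omega)\leq q(\omega)$. For the lower bounds,
take $\HH_i=\RR$, $f_i=0$, $b=0$, $L_{i,i-1}=\rho/2$, and $L_{ij}=0$
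otherwise. Then $2w(L)\leq2\|L\|\leq\rho$ and $x_n=T^nx_0$, where
$T=(\Id-\omega L)^{-1}((1-\omega)\Id+\omega L^*)$. Since
$\omega\|L\|\leq\rho<1$, the operators $(\Id-\omega L)^{-1}$ and $T$ are
bounded uniformly in $m$. Set
\[
u_\pm=m^{-1/2}\big((\pm1)^i\big)_{1\leq i\leq m}
\quad\text{and}\quad
\mu_\pm=\frac{2-2\omega\pm\omega\rho}{2\mp\omega\rho}.
\]
Both $Lu_\pm$ and $L^*u_\pm$ are within $m^{-1/2}$ of
$\pm(\rho/2)u_\pm$. Hence $\|Tu_\pm-\mu_\pm u_\pm\|\to0$ as
$m\to+\infty$, and therefore $\|T^nu_\pm-\mu_\pm^nu_\pm\|\to0$ for each
$n$. With $x_0=u_\pm$, \eqref{spec} then gives
$\Delta_n/\Delta_0\to\mu_\pm^{2n}$. Thus
$\Theta(\omega)\geq\max\{|\mu_+|,|\mu_-|\}$. If $\omega\leq\omega_*$,
then $\mu_+=q(\omega)$. Finally, $-\mu_-=1-2(2-\omega)/(2+\omega\rho)$
increases strictly with $\omega$ and equals $q_*$ at $\omega_*$.
\end{proof}

\begin{remark}
We comment on the origin of the argument and on its scope.
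\begin{enumerate}
\item
In Example~\ref{ex2}, one can take $Z\colon(u_1,u_2)\mapsto(-u_1,u_2)$.
Then \eqref{V} becomes
\[
V\colon(u_1,u_2)\mapsto
\big(\tau^{-1}u_1-K^*u_2,\ \sigma^{-1}u_2-Ku_1\big),
\quad\tau=\frac{1}{1-\alpha},\quad\sigma=\frac{1}{1+\alpha}.
\]
This is the operator in the proof of \cite[Theorem~3.1]{Vu}; the same
renorming appears in \cite{Condat,HY}. The boundary $\tau\sigma\rho^2=1$
of its positivity condition corresponds to $s=q_*$, that is, to Young's
parameter. Unlike in \cite{Vu}, we do not reduce the iteration to a
forward-backward method. What contracts is the squared $V$-norm
augmented by the Bregman term $2g$.
\item
Inequality \eqref{mult} is a familiar device in the analysis of
momentum methods; compare the weighted off-by-one constraint of
\cite{LRP}. In Theorem~\ref{main}\ref{m2}, $\omega_n-1=(n-1)/(n+2)$ is
the usual coefficient of Nesterov's method \cite{Nest}. Rates of the
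same order are known for other algorithms, which add an extrapolation
step; see \cite{CP} for two blocks. Algorithm \eqref{algo} has no such
step and overwrites a single vector.
\item
The matrices in the proof of Proposition~\ref{opt} are consistently
ordered. There is no conflict with Young's eigenvalue $q_*^2$, because
$m$ tends to infinity before $n$ does. This transient effect is known
from the study of pseudospectra \cite{TE}. For $\omega>\omega_*$, we do
not claim that $q(\omega)$ is exact.
\item
The proof of Theorem~\ref{main}\ref{m1} uses the algorithm only through
\eqref{incl}, and the triangular form of $L$ plays no further role.
Multiplying \eqref{incl} by $\gamma>0$ replaces $(F,L,\delta)$ with
$(\gamma F,L',\gamma\delta)$, where $L'=\gamma L+\frac{1-\gamma}{2}\Id$.
For a unit vector $u\in\HH_{\mathbb C}$,
\[
|2\scal{u}{L'u}|^2=(1-\gamma\scal{u}{Au})^2
+4\gamma^2(\operatorname{Im}\scal{u}{Lu})^2.
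\]
Hence $2w(L')<1$ for small $\gamma$ whenever $A$ is strongly positive.
The theorem therefore gives a global linear rate for every such $A$,
although in general not an accelerated one.
\end{enumerate}
\end{remark}

\section{The case of two blocks}\label{s4}

For two blocks, Young's linear theory gives the factor
\begin{equation}\label{lambda}
\lambda(\omega)=
\begin{cases}
\frac14\Big(\omega\rho+\sqrt{\omega^2\rho^2-4(\omega-1)}\Big)^2
&\text{if }1\leq\omega\leq\omega_*,\\
\omega-1&\text{if }\omega_*\leq\omega<2.
\end{cases}
\end{equation}
We show that this very factor is valid for all convex terms up to a
threshold slightly below $\omega_*$. Beyond the threshold, constraints
can slow the method down.

\begin{theorem}\label{two}
In Theorem~\ref{main}, suppose that $m=2$, $\rho<1$, and
$\omega_n\equiv\omega\in\left[1,2\right[$. Set $K=L_{21}$ and
\begin{equation}
r=\max\big\{\lambda(\omega),(\omega-1)^{2/3}\big\}.
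\end{equation}
\begin{enumerate}
\item\label{t1}
There is a constant $\Gamma$, depending only on $\rho$ and $\omega$,
such that $\Delta_n\leq\Gamma r^{2n}\Delta_0$ for every $n\in\NN$.
\item\label{t2}
If $r=\lambda(\omega)$, there is an instance with
$\Delta_n=r^{2n}\Delta_0>0$ for every $n\in\NN$.
\item\label{t3}
Fix $t>0$ and $p>2/3$, and let $\omega=2/(1+t\sqrt{1-\rho^2})$. For every
$\rho$ close enough to $1$, there is an instance with $\HH_1=\HH_2$,
$K=\rho\Id$, $b_1=b_2$, and $f_1=f_2=\iota_C$, together with a starting
point, such that $\|x_n-\overline x\|\geq(\omega-1)^{pn}$ for every
$n\in\NN$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\beta=\omega-1$. The polynomial $X^2-\omega\rho X+\beta$ has largest
root $\sqrt{\lambda(\omega)}\in\left]0,1\right[$ if $\omega\leq\omega_*$,
and no real root otherwise. Hence
\begin{equation}\label{rcond}
0<r<1,\qquad\omega\rho\sqrt r\leq r+\beta,\qquad\beta\leq r^{3/2}.
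\end{equation}

\ref{t1}: Set $\xi=(r-\beta)/(r+\beta)$ and $\eta=(1-r)/(1+r)$. By
\eqref{rcond},
\begin{equation}\label{xieta}
\xi\geq\frac{1-\sqrt r}{1+\sqrt r}=\frac{1-r}{(1+\sqrt r)^2}
\geq\frac\eta2>0.
\end{equation}
With $g_1$ and $g_2$ as in \eqref{g}, we interleave the blocks by setting
\begin{align*}
(v_{2n},\gamma_{2n},K_{2n})
&=\big(x_{1,n}-\overline x_1,\ g_1(x_{1,n}),\ K\big),\\
(v_{2n+1},\gamma_{2n+1},K_{2n+1})
&=\big(x_{2,n}-\overline x_2,\ g_2(x_{2,n}),\ K^*\big).
\end{align*}
Fix $k\geq1$. The argument for \eqref{mult}, applied to one component of
\eqref{incl} with $\theta=r^2$, gives
\begin{equation}\label{half}
\omega(\gamma_{k+1}-r^2\gamma_{k-1})\leq
-\scal{v_{k+1}-r^2v_{k-1}}{v_{k+1}+\beta v_{k-1}-\omega K_kv_k}.
\end{equation}
Set
\[
X=v_{k+1}+rv_{k-1},\qquad Y=v_{k+1}-rv_{k-1},\qquad
W=\frac{2r\omega}{r+\beta}K_kv_k.
\]
The two vectors in the scalar product in \eqref{half} are
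$\frac{1+r}{2}(\eta X+Y)$ and $\frac{r+\beta}{2r}(X-W+\xi Y)$. By
\eqref{rcond}, $\|W\|\leq2\sqrt r\|v_k\|$, and therefore
\[
\scal{X}{X-W}\geq\frac{\|X\|^2-\|W\|^2}{2}
\geq\|v_{k+1}\|^2-2r\|v_k\|^2+r^2\|v_{k-1}\|^2-\frac{\|Y\|^2}{2}.
\]
For $j\in\NN$, define
\begin{equation}
Q_j=(1+\xi\eta+\eta)\|v_{j+1}\|^2+r(1+\xi\eta-\eta)\|v_j\|^2
-\frac{2r\omega}{r+\beta}\scal{v_{j+1}}{K_jv_j}.
\end{equation}
Using \eqref{xieta} and $K_{k-1}=K_k^*$, we obtain
\begin{align*}
\scal{\eta X+Y}{X-W+\xi Y}
&=\eta\scal{X}{X-W}+\xi\|Y\|^2+(1+\xi\eta)\scal{X}{Y}-\scal{Y}{W}\\
&\geq\eta\big(\|v_{k+1}\|^2-2r\|v_k\|^2+r^2\|v_{k-1}\|^2\big)\\
&\quad+(1+\xi\eta)\big(\|v_{k+1}\|^2-r^2\|v_{k-1}\|^2\big)-\scal{Y}{W}\\
&=Q_k-rQ_{k-1}.
\end{align*}
Thus \eqref{half} implies that $\Psi_k\leq r\Psi_{k-1}$, where
\[
\Psi_j=\frac{(1+r)(r+\beta)}{4r\omega}\,Q_j+\gamma_{j+1}+r\gamma_j.
\]
The last term of $Q_j$ is at most $2\sqrt r\|v_j\|\,\|v_{j+1}\|$ in
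absolute value and, by \eqref{xieta},
\[
(1+\xi\eta+\eta)(1+\xi\eta-\eta)-1=\eta(2\xi-\eta)+\xi^2\eta^2>0.
\]
Hence $Q_{2n}$ lies between two positive multiples of
$\|x_n-\overline x\|^2$. By \eqref{spec} and \eqref{energy}, $\Psi_{2n}$
then lies between two positive multiples of $\Delta_n$. All these
multiples depend only on $\rho$ and $\omega$. Since
$\Psi_{2n}\leq r^{2n}\Psi_0$, the claim follows.

\ref{t2}: Here $\omega<\omega_*$. Take $\HH_1=\HH_2=\RR$, $K=\rho$,
$b=0$, $f_1=f_2=0$, and $x_0=(1,\sqrt r)$. Since
$r-\omega\rho\sqrt r+\beta=0$, we get $x_n=r^nx_0$.

\ref{t3}: We prescribe the trajectory and then construct $C$. Write
$\beta=\ee^{-2a}$ and $\omega\rho=2\chi\ee^{-a}$, and set
$\tau=a^{3/2}$. Then $\tanh a=t\sqrt{1-\rho^2}$ and $\chi=\rho\cosh a$.
Hence $a\to0$ and $\chi=1+O(a^2)$ as $\rho\to1$. For $s\in[0,a]$ and
$y\in\RR$, set
\begin{equation}\label{psi}
\psi_s(y)=2\ee^{s-a}\,\ee^{-sy-\tau(y-1)^2}
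\Big[\chi-\ee^{-\tau}\cosh\big(2\tau(y-1)+s-a\big)\Big].
\end{equation}
At $y=0$, the bracket equals $\tau+O(a^2)$. Thus, for small $a$ and
uniformly in $s$, we have $\psi_s(0)>0$ and
\[
\frac{\psi_s'(0)}{\psi_s(0)}
=-s+2\tau+\frac{2\tau\ee^{-\tau}\sinh(2\tau+a-s)}{\tau+O(a^2)}
=2a-3s+O(a^{3/2}).
\]
By continuity, this vanishes for some $s=2a/3+O(a^{3/2})$. We fix this
$s$, write $\psi=\psi_s$, and take $a$ so small that $0<s\leq pa$. The
bracket in \eqref{psi} is concave. Therefore $\psi$ is positive and
strictly log-concave on an open interval containing $0$, and
nonpositive elsewhere. Consequently,
\begin{equation}\label{peak}
\sup_{y\in\RR}\psi(y)=\psi(0)\quad\text{and}\quad
\sup_{y\geq1}\psi(y)\leq\psi_1<\psi(0),
\quad\text{where }\psi_1=\max\{0,\psi(1)\}.
\end{equation}

Let $\phi_k$ be the function $y\mapsto\ee^{-2\tau(y-k)^2}$, normalized in
$L^2(\RR)$, so that $\scal{\phi_j}{\phi_k}=\ee^{-\tau(j-k)^2}$. Let
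$\varepsilon>0$ and $\overline\psi=(\psi_1+\psi(0))/2$. In
$\HH_1=\HH_2=L^2(\RR)\oplus\RR$, set
\[
v_k=\big(\ee^{-sk}\phi_k,\ \varepsilon\ee^{-2sk}\big),\qquad
b_1=b_2=\Big(0,-\frac{\overline\psi}{\omega\varepsilon}\Big),\qquad
C=\overline{\operatorname{conv}}\,\{v_k\mid k\in\NN\}.
\]
For $j\geq2$, set $u_j=\omega b_1+\omega\rho v_{j-1}-\beta v_{j-2}-v_j$.
Expanding the hyperbolic cosine in \eqref{psi} shows that
\[
\psi(y)=\ee^{-sy}\big(\omega\rho\,\ee^{s}\ee^{-\tau(y-1)^2}
-\beta\ee^{2s}\ee^{-\tau(y-2)^2}-\ee^{-\tau y^2}\big).
\]
Hence, for every $k\in\NN$,
\[
\scal{v_k}{u_j}=\ee^{-2sk}\big(\psi(j-k)-\mu_j\big),\quad\text{where }
\mu_j=\overline\psi-\varepsilon^2\ee^{-2sj}
\big(\omega\rho\,\ee^{2s}-\beta\ee^{4s}-1\big).
\]
Choose $\varepsilon$ so small that $\mu_j\in[\psi_1,\psi(0)]$ for all
$j$. If $k<j$, \eqref{peak} gives
$\scal{v_k}{u_j}\leq0\leq\scal{v_j}{u_j}$. If $k>j$, it gives
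$\scal{v_k}{u_j}\leq\ee^{-2sk}(\psi(0)-\mu_j)\leq\scal{v_j}{u_j}$. Thus
$u_j$ is normal to $C$ at $v_j$, that is,
\[
v_j=P_C(v_j+u_j)=P_C\big(v_{j-2}+\omega(b_1+\rho v_{j-1}-v_{j-2})\big).
\]
It follows that $x_n=(v_{2n},v_{2n+1})$ is generated by \eqref{algo}.
Since $x_n\to0$, \eqref{rate} forces $\overline x=0$. Finally,
$\|x_n\|\geq\ee^{-2sn}\geq\ee^{-2pan}=(\omega-1)^{pn}$.
\end{proof}

\begin{remark}
Theorem~\ref{two} measures the cost of constraints for ill-conditioned
problems.
\begin{enumerate}
\item
Let $\omega=2/(1+t\sqrt{1-\rho^2})$ with $t>0$ fixed. As $\rho\to1$,
\[
\frac{|\ln r|}{\sqrt{1-\rho^2}}\to
\min\Big\{\frac{4t}{3},\ 2t-2\sqrt{\max\{t^2-1,0\}}\Big\}.
\]
By \ref{t2} and \ref{t3}, the true worst-case factor has the same limit.
For linear systems, the best value is $2$, attained at $t=1$. With
constraints, $t=1$ gives $4/3$, and the best value is $\sqrt2$, attained
at $t=3/(2\sqrt2)$.
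\item
In \ref{t3}, replacing $C$ with the convex hull of $\{0,v_0,\ldots,v_N\}$
preserves the solution and the points $v_0,\ldots,v_N$ of the
trajectory. The slow rate thus persists for arbitrarily long on
finite-dimensional polyhedral problems.
\item
The exponent $2/3$ has a known counterpart for the heavy ball
differential equation; see \cite{ADR}.
\end{enumerate}
\end{remark}

\section{Application to obstacle problems and inertial methods}\label{s5}

We first return to the algorithm studied by Cryer.

\begin{corollary}\label{cryer}
In Example~\ref{ex1}, suppose that $M$ is consistently ordered or is a
Stieltjes matrix. Let $\rho\in\left]0,1\right[$ be an upper bound on the
spectral radius of its Jacobi matrix, let
$x_0\in C_1\times\cdots\times C_m$, and iterate, for $i=1,\ldots,m$,
\begin{equation}
x_{i,n+1}=P_{C_i}\bigg(x_{i,n}+\frac{\omega_*}{M_{ii}}
\Big(c_i-\sum_{j<i}M_{ij}x_{j,n+1}-\sum_{j\geq i}M_{ij}x_{j,n}\Big)\bigg).
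\end{equation}
Then, for every $n\in\NN$,
\begin{equation}
\tfrac12(x_n-\overline x)^\top M(x_n-\overline x)\leq\Delta_n
\leq3\exp\big(-n\sqrt{1-\rho^2}\big)\Delta_0.
\end{equation}
\end{corollary}
\begin{proof}
Lemma~\ref{classes} gives $2w(L)\leq\rho$. Apply \eqref{energy} and
\eqref{rate}, and note that
$|\ln q_*|=\operatorname{artanh}\sqrt{1-\rho^2}\geq\sqrt{1-\rho^2}$.
\end{proof}

The second application requires neither separability nor any sparsity
pattern.

\begin{problem}\label{prob2}
Let $\GG$ be a real Hilbert space, let $c\in\GG$, let
$\varphi\in\Gamma_0(\GG)$, and let $S$ be a bounded self-adjoint operator
on $\GG$ with spectrum in $[\mu,\nu]$, where $0<\mu<\nu$. The task is to
\begin{equation}
\underset{y\in\GG}{\text{minimize}}\;\;
G(y)=\tfrac12\scal{y}{Sy}-\scal{y}{c}+\varphi(y).
\end{equation}
Its solution is denoted by $\overline y$.
\end{problem}

\begin{corollary}\label{hb}
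In Problem~\ref{prob2}, set $\kappa=\nu/\mu$,
$q_*=(\sqrt\kappa-1)/(\sqrt\kappa+1)$, and
$\gamma=4/(\sqrt\nu+\sqrt\mu)^2$. Let $y_0$ and $y_1$ be in
$\dom\varphi$, and set
\begin{equation}\label{hbalgo}
(\forall k\geq1)\quad y_{k+1}=\prox_{\gamma\varphi}
\big(y_k-\gamma(Sy_k-c)+q_*^2(y_k-y_{k-1})\big).
\end{equation}
\begin{enumerate}
\item\label{h1}
If $y_1=y_0$, then
$G(y_k)-G(\overline y)\leq6\kappa q_*^{(k-1)/2}(G(y_0)-G(\overline y))$
for every $k\in\NN$.
\item\label{h2}
In all cases, $G(y_k)-G(\overline y)=O(q_*^{4k/3})$. No constant larger
than $4/3$ has this property for all instances of Problem~\ref{prob2}.
\end{enumerate}
\end{corollary}
\begin{proof}
Set $\tau=2/(\nu+\mu)$. In Problem~\ref{prob}, take $m=2$,
$\HH_1=\HH_2=\GG$, $L_{21}=\Id-\tau S$, $b=(\tau c,\tau c)$,
$f_1=f_2=\tau\varphi$, and $\rho=(\nu-\mu)/(\nu+\mu)$. Then $\kappa$ and
$q_*$ agree with \eqref{young}, and $\omega_*\tau=\gamma$. Hence
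$x_n=(y_{2n},y_{2n+1})$ satisfies \eqref{algo} with
$\omega_n\equiv\omega_*$. The optimality conditions show that
$\overline x=(\overline y,\overline y)$, so that $g_1=g_2$ in \eqref{g}.
For $k\in\{2n,2n+1\}$, it follows from $\tau\|S\|\leq1+\rho$,
\eqref{spec}, and \eqref{energy} that
\[
\tau\big(G(y_k)-G(\overline y)\big)
=\tfrac\tau2\scal{y_k-\overline y}{S(y_k-\overline y)}+g_1(y_k)
\leq\kappa\Delta_n.
\]
If $y_1=y_0$, then $\Delta_0=2\tau(G(y_0)-G(\overline y))$, and \ref{h1}
follows from \eqref{rate}. The estimate in \ref{h2} follows from
Theorem~\ref{two}\ref{t1}, where $r=q_*^{4/3}$. Finally, the instances
of Theorem~\ref{two}\ref{t3} with $t=1$ are of the above form with
$S=\mu\Id$. Since $G(y)-G(\overline y)\geq\mu\|y-\overline y\|^2/2$, they
rule out every larger exponent.
\end{proof}

\begin{remark}
We close with a model case and a comparison with earlier results on
inertial methods.
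\begin{enumerate}
\item
For the five-point Dirichlet Laplacian on any set of interior grid
points of the unit square, with mesh size $h<1/2$, one can take
$\rho=\cos\pi h$. By Corollary~\ref{cryer}, the parameter
$2/(1+\sin\pi h)$ reduces the energy error by a factor $\varepsilon$ in
$\lceil\ln(3/\varepsilon)/\sin\pi h\rceil$ sweeps. This holds for all
obstacles, all orderings, and all feasible starting points, and it needs
no nondegeneracy. The global bounds recalled in the introduction are at
best of order $h^{-2}\ln(1/\varepsilon)$.
\item
The parameters in \eqref{hbalgo} are Polyak's \cite{Polyak}. For
$\varphi=0$, the link between two-step methods and two-block SOR is
classical \cite{GV}. If the smooth term is not quadratic, these
parameters can produce cycles \cite{LRP}, and no tuning accelerates the
heavy ball method on all smooth strongly convex functions \cite{GTD}.
Corollary~\ref{hb} shows that acceleration is retained when the
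nonquadratic part enters through its proximity operator.
\item
Iteration \eqref{hbalgo} was studied in \cite{OBP}, where Polyak's
factor $q_*$ for the distance to the solution is derived from a spectral
radius computation. Theorem~\ref{two}\ref{t3} shows that this factor
does not give a global bound which is uniform over the problem class,
even for a quadratic smooth term.
\end{enumerate}
\end{remark}

\end{document}
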